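\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\renewcommand{\P}{\mathbf P}
\renewcommand{\O}{\mathcal O}
\newcommand{\B}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Rationality of some moduli spaces of bielliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $g\geq 3$ be an integer. A smooth projective complex curve of genus $g$ is \emph{bielliptic} if it is a double cover of a curve of genus one. Such curves form an irreducible subvariety
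$$\B_g\subset M_g$$
of the moduli space of curves. It has dimension $2g-2$ and is unirational. The question is whether it is rational.

Bardelli and Del Centina proved that it is for $g=4$ \cite{BD1} and for $g=3$ \cite{BD2}. Casnati and Del Centina \cite{CD} proved it for $g=5$. As far as we know, the question has remained open for every $g\geq 7$.

The result of this note is that \emph{$\B_g$ is rational for}
$$g=6,\ 7,\ 8,\ 11,\ 13,\ 15,\ 16,\ 22,\ 31,\ 43.$$
With the earlier cases, $\B_g$ is thus rational whenever $g-1$ divides $12$, $30$ or $42$. We do not settle the other genera, of which the first are $9$ and $10$.

Let $X_m$ be the moduli space of curves of genus one with $m$ unordered points. Along the way we show, for every odd $m\geq 3$, that $\B_{m+1}$ is birational to $X_m\times\P^m$ and that $\B_{2m+1}$ is birational to $X_m\times\P^{3m}$.

The proof uses fibrations in Severi--Brauer varieties. We compute the Brauer class of each, and replace it by a fibration with the same class whose total space is easier to recognize; for conic bundles this device appears in \cite{CT}. Factors $2$ and $3$ of $g-1$ are removed by means of a cubic \'etale algebra and of the Hesse pencil. The factor $7$ requires a theorem of Florence on Grassmannians \cite{F} and the description of instantons of charge $3$ by Gruson and Skiti \cite{GS}. The case $g=13$ uses \cite{CD}.

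\section{Background}

We collect here the results that we need. For Severi--Brauer varieties and Galois descent, see \cite[Chapters 2 and 5]{GSz} and \cite{R}.

The sign $\sim$ denotes birational equivalence, and quotients are taken up to birational equivalence. We write $\P(V)$ for the space of lines in $V$, and $\Gr(r,V)$ for the Grassmannian of subspaces of dimension $r$.

\medskip

A Severi--Brauer variety $S$ over a field $F$ has a class $[S]\in\Br(F)$.

\begin{prop}\label{SB}
(i) The class $[S]$ is killed by $\dim S+1$. A subvariety of $S$ which is defined over $F$ and geometrically linear has the same class.

(ii) If $[S]=0$, for instance if $S$ has a point or a hyperplane defined over $F$, then $S$ is a projective space over $F$.

(iii) If $[S]=[S']$ and $\dim S=\dim S'+r$ with $r\geq 0$, then $S\sim S'\times\P^r$ over $F$.
\end{prop}

Let $\Omega$ be a finitely generated extension of $\C$, and let a finite group $\Gamma$ act on $\Omega$ by $\C$-automorphisms, not necessarily faithfully. If $\Gamma$ acts semilinearly on an $\Omega$-variety $Y$, we write $Y/\Gamma$ for a complex variety with function field $\Omega(Y)^\Gamma$. We say that $Y$ is \emph{faithful} if $\Gamma$ acts faithfully on $\Omega(Y)$.

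A \emph{projective representation} is a finite-dimensional $\Omega$-vector space $V$ with a semilinear action of $\Gamma$ on $\P(V)$. Lifting the elements of $\Gamma$ to $V$ gives a class $[V]\in H^2(\Gamma,\Omega^\times)$. This class is additive for tensor products, is killed by $\dim V$, and vanishes if $V$ has a stable line. If $Y$ is faithful, the generic fibre of
$$(Y\times_\Omega\P(V))/\Gamma\longrightarrow Y/\Gamma$$
is a Severi--Brauer variety. Its class is the image of $[V]$ in the subgroup $H^2(\Gamma,\Omega(Y)^\times)$ of $\Br(\Omega(Y)^\Gamma)$.

This gives the following forms of the no-name lemma.

\begin{prop}\label{noname}
Let $V$ and $W$ be projective representations.

(i) If $V_0\subset V$ is a stable subspace and $\P(V/V_0)$ is faithful, then
$$\P(V)/\Gamma\sim\P(V/V_0)/\Gamma\times\P^{\dim V_0}.$$

(ii) If $r$ is prime to $\dim V$ and $Y=\Gr(r,V)$ is faithful, then $[V]$ vanishes in $H^2(\Gamma,\Omega(Y)^\times)$.

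(iii) If moreover $\P(W)$ is faithful, and $[V]$ and $[W]$ generate the same subgroup of $H^2(\Gamma,\Omega^\times)$, then
$$Y/\Gamma\times\P^{\dim W-1}\sim\P(W)/\Gamma\times\P^{r(\dim V-r)}.$$
\end{prop}

In (i), the generic fibre of the projection from $\P(V_0)$ is a Severi--Brauer variety with a hyperplane. In (ii), the tautological subspace shows that the class is killed by $r$, and it is also killed by $\dim V$. For (iii), project $(Y\times_\Omega\P(W))/\Gamma$ to $Y/\Gamma$ and to $\P(W)/\Gamma$. By (ii), both classes vanish over both bases. The generic fibres are therefore a split projective space and a split Grassmannian.

\medskip

Let $R$ be an \'etale algebra of degree $n$ over an infinite field $F$, and let $r<n$ be prime to $n$. Florence \cite{F} proves that $\Gr(r,R)$ is birational to the product of $\P(R)$ and an affine space with trivial action, equivariantly for the torus of units of $R$. Dividing $R^r$ by this torus and by $\GL_r$, in either order, we obtain:

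\begin{prop}\label{florence}
The quotient of the Weil restriction $\operatorname{Res}_{R/F}\P^{r-1}$ by $\PGL_r$ is rational over $F$.
\end{prop}

An \emph{instanton of charge $3$} is a vector bundle $\cE$ of rank $2$ on $\P^3$ with
$$c_1(\cE)=0,\qquad c_2(\cE)=3,\qquad H^0(\cE)=H^1(\cE(-2))=0.$$
Such a bundle is stable, so its endomorphisms are scalars. Let $I_3$ be the moduli space of these bundles. Let $\cN\simeq\Gr(3,10)$ be the variety of nets of quadrics in the dual projective space.

\begin{prop}[\cite{ES}, \cite{GS}]\label{instantons}
The variety $I_3$ is irreducible of dimension $21$. For a general $\cE$ in $I_3$, the space $H^1(\cE(1))$ has dimension $1$, and the multiplication
$$H^1(\cE(-1))\otimes H^0(\O(2))\longrightarrow H^1(\cE(1))$$
defines a point of $\cN$. The resulting $\PGL_4$-equivariant map $I_3\dashrightarrow\cN$ is birational.
\end{prop}

Finally, repeated use of Miyata's lemma \cite{Mi} gives:

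\begin{prop}\label{miyata}
Let a group act on $\C(x_1,\dots,x_n)$ by $\C$-automorphisms of the form $x_i\mapsto a_ix_i+b_i$, with $a_i,b_i\in\C(x_1,\dots,x_{i-1})$. Then the field of invariants is purely transcendental over $\C$.
\end{prop}

\section{The computation}

\emph{The moduli spaces as finite quotients.}
Fix an integer $N\geq3$ divisible by all the degrees $d$ under consideration. Let $\Omega$ be the function field of the complex modular curve $X(N)$, and let $E$ be the generic elliptic curve over $\Omega$, with origin $O$. By Tsen's theorem, $\Br(\Omega)=0$. The group $G=\SL_2(\Z/N)$ acts on $\Omega$, with field of invariants $\C(j)$, and it acts semilinearly on $E$. The kernel of its action on $\Omega$ is generated by the central element $\iota=-1$, which acts on $E$ as $-1$.

For $n\mid d\mid N$, put
$$\Gamma_n=E[n]\rtimes G,\qquad H_d=H^0(E,\O(dO)).$$
The group $\Gamma_n$ acts on $E$ and preserves the isomorphism class of $\O(nO)$, so $H_d$ is a projective representation of $\Gamma_n$. Lifts of the elements of $\Gamma_n$ to $\O(nO)$ induce lifts to its powers. Hence
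\begin{equation}\label{classes}
[H_d]=(d/n)\,[H_n]\quad\text{in }H^2(\Gamma_n,\Omega^\times).
\end{equation}

Set $Z(d,n)=\P(H_d)/\Gamma_n$, a complex variety of dimension $d$. A curve $C$ of genus one with a line bundle $L$ of degree $n$ has an origin $O$ such that $L\simeq\O(nO)$. When $j\neq0,1728$, the automorphisms of $C$ preserving $L$ form the group $C[n]\rtimes\{\pm1\}$. So the general points of $Z(d,n)$ correspond to isomorphism classes of triples $(C,L,D)$ with $D\in|L^{d/n}|$. This gives
\begin{equation}\label{moduli}
X_n\sim Z(n,n),\qquad \B_{n+1}\sim Z(2n,n)\qquad(n\geq2).
\end{equation}

For the second equivalence, the triple defines a double cover of $C$ branched along $D$, and we must check that a general curve in $\B_g$ has only one bielliptic involution. If it had more, its automorphism group would have order at least $4$. Let $h$ be the genus of the quotient by this group and $r$ the number of branch points. Counting moduli gives $2g-2\leq3h-3+r$. The Riemann--Hurwitz formula then gives
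$$2g-2\geq4(2h-2+r/2)\geq2(3h-3+r)-2\geq2(2g-2)-2,$$
which is false for $g\geq3$.

\medskip

\emph{Tensor factors.}
For $t\in E[d]$, let $u_t\in\GL(H_d)$ lift the translation by $t$. By the theory of theta groups \cite[\S1]{Mu}, the $u_t$ form a basis of $\End(H_d)$, and their commutators define a nondegenerate alternating pairing $e_d$ on $E[d]$.

Let $q$ be a divisor of $d$ prime to $d/q$. The $u_t$ with $t\in E[q]$ span a central simple algebra of degree $q$ which is stable under $\Gamma_d$. It is split, and we write it as $\End(H_{d,q})$. As projective representations,
$$H_d\simeq H_{d,q}\otimes H_{d,d/q}.$$
The group $E[d/q]$ acts trivially on $\End(H_{d,q})$, and $E[q]$ acts on it by the regular representation. The element $\iota$ exchanges the lines $\Omega u_t$ and $\Omega u_{-t}$. Consequently, if $q\geq3$ and $n\mid q$, then $\Gr(r,H_{d,q})$ is faithful for $\Gamma_n$ whenever $0<r<q$.

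If $\iota$ has eigenspaces of dimensions $a$ and $b$ on a projective representation $V$, its trace on $\End(V)$ is $(a-b)^2$. On $\End(H_{d,q})$ with $q$ odd, only $u_0$ contributes, and the trace is $1$. For $d$ even, $H_d$ has a basis of $d/2+1$ even and $d/2-1$ odd functions, so the trace on $\End(H_d)$ is $4$. The trace on $\End(H_{d,q})$ is therefore $4$ when $q$ is even. We draw the consequences for $q=2,3,4$.

For $q=2$, the element $\iota$ acts trivially on $\P(H_{d,2})$. This line descends to a conic over $\C(j)$, which has a rational point by Tsen's theorem. So $H_{d,2}$ has a $G$-stable line.

For $q=3$, the eigenspaces have dimensions $1$ and $2$. The isolated fixed point $o$ of $\iota$ in $\P(H_{d,3})$ is defined over $\Omega$ and fixed by $G$.

For $q=4$, the eigenspaces give a decomposition $H_{d,4}=\ell\oplus\ell'$ over $\Omega$, with $\dim\ell=1$ and $\dim\ell'=3$. It is stable under $\Gamma_2$, because $\iota$ is central in $\Gamma_2$. The group $E[2]$ acts on $\End(H_{d,4})$ as four copies of its regular representation. The four characters of $E[2]$ in $\Hom(\ell,H_{d,4})$ are therefore distinct, and $\Hom(\ell,\ell')$ is the sum of the three nontrivial ones.

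\medskip

\emph{The factor $2$.}
Let $m\geq3$ be odd. We claim that
\begin{equation}\label{two}
\B_{m+1}\sim X_m\times\P^m,\qquad \B_{2m+1}\sim X_m\times\P^{3m}.
\end{equation}
Put $d=2m$ in the first case and $d=4m$ in the second, and let $V=H_{d,m}$. The other tensor factor of $H_d$ has a line stable under $\Gamma_m$. By \eqref{classes}, the class of $V$ for $\Gamma_m$ is thus $2[H_m]$ or $4[H_m]$. Since $m[H_m]=0$, Proposition \ref{noname}(iii) gives
\begin{equation}\label{swap}
\P(V)/\Gamma_m\times\P^{m-1}\sim X_m\times\P^{m-1}.
\end{equation}

In the first case, the stable line in $H_{d,2}$ makes $V$ a quotient of $H_d$. By Proposition \ref{noname}(i), $Z(2m,m)\sim\P(V)/\Gamma_m\times\P^m$, and \eqref{swap} gives the claim.

In the second case, consider the projection
$$\P(H_d)=\P(\ell\otimes V\oplus\ell'\otimes V)\dashrightarrow\P(V).$$
It is equivariant for $\Gamma_{2m}=E[2]\rtimes\Gamma_m$. On $K=\Omega(\P(V))$, the group $E[2]$ acts trivially and $\Gamma_m$ acts faithfully. Let $F=K^{\Gamma_m}$. The generic fibre is the $K$-vector space
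$$U=\Hom(\ell\otimes\O(-1),\ell'\otimes V)_K,$$
on which $\Gamma_{2m}$ acts semilinearly. It is the sum of three eigenspaces of dimension $m$, one for each nontrivial character of $E[2]$.

The action of $\Gamma_m$ on these three characters defines a cubic \'etale $F$-algebra $R$. By Galois descent, $U^{\Gamma_m}$ is a free $R$-module of rank $m$ which spans $U$. Choose $R$-valued coordinates $z_1,\dots,z_m$ on it. In these coordinates $E[2]$ acts by multiplication by the elements $\varepsilon$ of $R\otimes_F K=K^3$ with $\varepsilon^2=1$ and norm $1$. These elements form exactly the kernel of the endomorphism
$$z\longmapsto z^2/\operatorname{N}_{R/F}(z)$$
of the torus $\operatorname{Res}_{R/F}\mathbf G_m$. Indeed, taking norms in $z^2=\operatorname{N}_{R/F}(z)$ shows that $z$ has norm $1$. The quotient by $E[2]$ thus has the birational coordinates
$$z_1^2/\operatorname{N}_{R/F}(z_1),\quad z_2/z_1,\ \dots,\ z_m/z_1,$$
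and it is rational over $F$. Hence $Z(4m,2m)\sim\P(V)/\Gamma_m\times\P^{3m}$. With \eqref{swap}, this proves \eqref{two}.

\medskip

\emph{The factor $3$.}
Let $(d,n)$ be one of $(5,5)$, $(7,7)$, $(8,4)$. We claim that $Z(3d,3n)\sim Z(d,n)\times\P^{2d}$, that is,
\begin{equation}\label{three}
X_{15}\sim X_5\times\P^{10},\qquad X_{21}\sim X_7\times\P^{14},\qquad \B_{13}\sim\B_5\times\P^{16}.
\end{equation}
Write $H_{3d}=V\otimes V'$, with $V=H_{3d,3}$ and $V'=H_{3d,d}$.

First consider the plane $\P(V)$. Over an algebraic closure of $\Omega$ there are coordinates in which $E[3]$ is generated by a cyclic permutation and by $\operatorname{diag}(1,\omega,\omega^2)$, with $\omega$ a primitive cube root of unity, and in which $\iota$ exchanges $x$ and $y$. The Hesse pencil
$$\lambda(x^3+y^3+z^3)+\mu xyz=0$$
is the only pencil of cubics all of whose members are stable under $E[3]$. So it is defined over $\Omega$ and stable under $G$. The point $o=(1:-1:0)$ is a base point, and we take it as the origin of the generic member. The group $E[3]$ acts on that member as the full group of translations by $3$-torsion points. Multiplication by $3$ on the members of the pencil therefore induces a $G$-equivariant birational equivalence
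\begin{equation}\label{hesse}
\P(V)/E[3]\sim\P(V).
\end{equation}

A general tensor in $V\otimes V'$ lies in $V\otimes U$ for a unique subspace $U\subset V'$ of dimension $3$. This defines a map
$$\P(H_{3d})\dashrightarrow Y=\Gr(3,V'),$$
equivariant for $\Gamma_{3n}=E[3]\rtimes\Gamma_n$. On $K=\Omega(Y)$, the group $E[3]$ acts trivially and $\Gamma_n$ acts faithfully. The generic fibre is $\P(V_K\otimes U)$, where $U$ is now the tautological subspace. By Proposition \ref{noname}(ii), $\P(U)$ descends to a split projective plane over $K^{\Gamma_n}$. The generic fibre is thus equivariantly isomorphic to $\P(V_K^{\oplus3})$.

Now $\P(V_K)$ is faithful for $\Gamma_{3n}$. Using in turn Proposition \ref{noname}(i), the equivalence \eqref{hesse} and the fixed point $o$, we get
$$Z(3d,3n)\sim\P(V_K)/\Gamma_{3n}\times\P^6\sim\P(V_K)/\Gamma_n\times\P^6\sim Y/\Gamma_n\times\P^8.$$
For the group $\Gamma_n$ we have $[V]=0$, hence $[V']=3[H_d]$ by \eqref{classes}. As $d$ is prime to $3$, Proposition \ref{noname}(iii) gives
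$$Y/\Gamma_n\times\P^{d-1}\sim Z(d,n)\times\P^{3d-9}.$$
Since $d-1\leq8$, this proves \eqref{three}.

\medskip

\emph{Three points and five points.}
The quotient $\P(H_3^{\oplus3})/\Gamma_3$ parametrizes curves of genus one embedded in a fixed plane, so it is birational to the space $\P^9$ of cubics. By Proposition \ref{noname}(i),
\begin{equation}\label{X3}
X_3\times\P^6\ \text{ is rational.}
\end{equation}

Let $\Phi$ be the variety of flags $U_1\subset U_3\subset H_5$ with $\dim U_i=i$. By Proposition \ref{noname}(ii), the generic fibre of $\Phi/\Gamma_5\to\P(H_5)/\Gamma_5$ is a split $\Gr(2,4)$. Thus $\Phi/\Gamma_5\sim X_5\times\P^4$. This variety of dimension $9$ parametrizes, up to projective equivalence, a curve of genus one with a map of degree $5$ to $\P^2$, together with a line.

On the blow-up of five general points of $\P^2$, the quintics singular at these points form the pull-back of the anticanonical system of a quintic del Pezzo surface, obtained by contracting the conic through the points. This system has dimension $5$. Its general member is smooth of genus one, and its image in the plane is singular exactly at the five points. Let $\Sigma$ be the variety of triples consisting of five general unordered points, such a quintic, and a line. It has dimension $10+5+2=17$. The natural map $\Sigma/\PGL_3\dashrightarrow\Phi/\Gamma_5$ is generically injective, and both sides have dimension $9$, so it is birational.

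The group $\PGL_3$ acts generically freely on $\Sym^5\P^2$. The quotient is a unirational surface, hence a rational one. Over its function field, the Severi--Brauer surface of the generic $\PGL_3$-torsor has a point of degree $5$, so this torsor is trivial. The generic fibre of $\Sigma/\PGL_3$ over the surface is then birational to $\P^5\times\P^2$. Therefore
\begin{equation}\label{X5}
X_5\times\P^4\ \text{ is rational.}
\end{equation}

\medskip

\emph{Seven points.}
We prove in three steps that
\begin{equation}\label{X7}
X_7\times\P^6\ \text{ is rational.}
\end{equation}

The first step uses Hecke modifications, a standard tool in rationality proofs for moduli of bundles (compare \cite{KS}). By Atiyah \cite{A}, over an algebraic closure of $\Omega$ there is, up to isomorphism, exactly one stable bundle $\cF$ on $E$ with rank $4$ and determinant $\O(7O)$. Its endomorphisms are scalars and $\Br(\Omega)=0$, so it is defined over $\Omega$. Its isomorphism class is preserved by $\Gamma_7$. Thus $W=H^0(E,\cF)$ is a projective representation of $\Gamma_7$, of dimension $7$.

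The bundle $\cF$ is globally generated, since its slope exceeds $1$. For a general map $f\colon\O^4\to\cF$, the divisor $D\in|7O|$ of $\det f$ is therefore reduced. The kernels of $f$ at the points of $D$ define a map $\varphi\colon D\to\P^3$. Through $f$, the bundle $\cF$ is identified with the subsheaf of $\O(D)^4$ whose polar parts lie in the lines given by $\varphi$. So $(D,\varphi)$ determines $f$ up to a scalar. Both $\P(W^{\oplus4})$ and the variety of pairs $(D,\varphi)$ are geometrically irreducible of dimension $27$ over $\Omega$. The map $f\mapsto(D,\varphi)$ is thus birational, and it is equivariant for $\Gamma_7\times\PGL_4$.

Over $F=\C(X_7)$, the universal divisor $D$ descends to the spectrum of an \'etale algebra $R$ of degree $7$. Passing to the quotient, we find that $\Gr(4,W)/\Gamma_7$ is fibred over $X_7$, with generic fibre birational to $(\operatorname{Res}_{R/F}\P^3)/\PGL_4$. By Proposition \ref{florence},
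\begin{equation}\label{hecke}
\Gr(4,W)/\Gamma_7\sim X_7\times\P^6.
\end{equation}

\medskip

The second step compares $W$ with $H_7$. The commutators of lifts of translations to $\cF$ define an alternating pairing $e'$ on $E[7]$. Taking determinants gives $e'(s,t)^4=e_7(s,t)$, that is,
\begin{equation}\label{pairing}
e'(2s,2t)=e_7(s,t).
\end{equation}
In particular $e'$ is nondegenerate, and lifts of the translations form a basis of $\End(W)$.

Let $(V,e)$ be either $(H_7,e_7)$ or $(W,e')$, and let $u\in\GL(V)$ lift $t\in E[7]$. The elements $a=u^7$ and $b=u\cdot\iota(u)$ are scalars, and $b^7=a^2$. Then $v_t=b^3a^{-1}u$ is the unique lift of $t$ such that
$$v_t^7=1,\qquad\iota(v_t)=v_t^{-1}.$$
By uniqueness, $\sigma(v_t)=v_{\sigma t}$ for all $\sigma\in G$. Write $v_sv_t=c\,v_{s+t}$. Applying $\iota$ gives $c^2=e(s,t)$, and taking seventh powers gives $c^7=1$. Hence
$$v_sv_t=e(s,t)^4\,v_{s+t}.$$
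By \eqref{pairing}, sending $v_t$ to $v_{2t}$ defines a $G$-equivariant isomorphism of algebras $\End(H_7)\to\End(W)$. It induces an isomorphism $\P(H_7)\to\P(W)$, compatible with the automorphism $(t,\sigma)\mapsto(2t,\sigma)$ of $\Gamma_7$. Therefore
\begin{equation}\label{compare}
\Gr(4,W)/\Gamma_7\sim\Gr(4,H_7)/\Gamma_7\sim\cH/\PGL_4.
\end{equation}
Here $\cH$ is the variety of smooth connected curves of degree $7$ and genus $1$ in $\P^3$, which is irreducible of dimension $28$.

\medskip

The third step shows that $\cH/\PGL_4$ is rational. For $C$ in $\cH$, Serre's construction \cite[\S1]{H} gives an exact sequence
$$0\longrightarrow\O\longrightarrow\cE(2)\longrightarrow\cI_C(4)\longrightarrow0,$$
where $\cE$ is a bundle of rank $2$ with $c_1=0$ and $c_2=3$. The curve determines $\cE$ and the section of $\cE(2)$ up to isomorphism. No quadric contains a smooth curve of degree $7$ and genus $1$, so $H^0(\cE)=0$. Since $C$ is connected, $H^1(\cE(-2))=0$. Thus $\cE$ is an instanton of charge $3$.

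We have $h^1(\cE(-1))=h^1(\cI_C(1))=3$. By \cite[Theorem 3.1]{GLP}, a nondegenerate integral curve of degree $\delta\geq5$ in $\P^3$ which is not rational is $(\delta-2)$-regular. Hence $H^1(\cI_C(4))=0$, and
$$h^0(\cE(2))=1+35-28=8.$$
The nonempty fibres of $\cH\to I_3$ are thus open subsets of the spaces $\P(H^0(\cE(2)))\simeq\P^7$. By Proposition \ref{instantons} and a comparison of dimensions, this map is dominant.

The group $\PGL_4$ acts generically freely on $\cN$. Indeed, the discriminant of a general net is a general plane quartic, which has no nontrivial automorphism. An element of the stabilizer therefore multiplies all the quadratic forms of the net by the same scalar. If $Q_0,Q_1,Q_2$ are symmetric matrices spanning the net, this element commutes with $Q_0^{-1}Q_1$ and $Q_0^{-1}Q_2$, so it is trivial.

Now put $F=\C(\cN)^{\PGL_4}=\C(I_3)^{\PGL_4}$. The equivariant families of projective spaces with fibres
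$$\P(H^0(\cE(2))),\qquad\P(H^1(\cE(-1))),\qquad\P(H^0(\O(1)))$$
descend to Severi--Brauer varieties $S$, $S'$, $T$ over $F$, of dimensions $7$, $2$, $3$. The function field of $\cH/\PGL_4$ is $F(S)$.

The automorphisms of $\cE$ act trivially on $\Hom(H^1(\cE(-1)),H^0(\cE(2)))$. These spaces therefore form a $\GL_4$-equivariant vector bundle on an open subset of $I_3$. The centre of $\GL_4$ acts on it as it does on $H^0(\O(3))$. Hence
$$[S]-[S']=3[T]\quad\text{in }\Br(F).$$
The class $[S']$ is killed by $3$, while $[S]$ is killed by $8$ and $[T]$ by $4$. It follows that $[S']=0$ and
$$[S]=-[T]=[T^\vee],$$
where $T^\vee$ is the dual of $T$. By Proposition \ref{SB}(iii), $S\sim T^\vee\times\P^4$. The variety of complete flags in $T^\vee$ is birational to $T^\vee\times\P^3$, because $T^\vee$ splits over its own function field. Its function field is $\C(\cN)^B$, where $B$ is a Borel subgroup of $\PGL_4$. We have shown that
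$$\cH/\PGL_4\sim\cN/B\times\P^1.$$

Choose a $B$-stable complete flag $A_1\subset\dots\subset A_{10}$ in the space of quadratic forms. For a general net $P$, the subspace $P_i=P\cap A_{7+i}$ has dimension $i$ for $0\leq i\leq3$. Choosing successively the lines $P_i/P_{i-1}\subset A_{7+i}/P_{i-1}$ presents $\cN$, birationally and $B$-equivariantly, as a tower of three $\P^7$-bundles. In each of them the images of $A_1,\dots,A_7$ form a stable complete flag. In affine coordinates adapted to these flags, the action has the form required by Proposition \ref{miyata}. So $\cN/B$ is rational. With \eqref{hecke} and \eqref{compare}, this proves \eqref{X7}.

\medskip

\emph{Conclusion.}
The equivalences \eqref{two} and \eqref{three} give
$$
\begin{array}{ll}
\B_6\sim X_5\times\P^5, & \qquad\B_8\sim X_7\times\P^7,\\[2pt]
\B_{11}\sim X_5\times\P^{15}, & \qquad\B_{15}\sim X_7\times\P^{21},\\[2pt]
\B_{16}\sim X_5\times\P^{25}, & \qquad\B_{22}\sim X_7\times\P^{35},\\[2pt]
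\B_{31}\sim X_5\times\P^{55}, & \qquad\B_{43}\sim X_7\times\P^{77},\\[2pt]
\B_7\sim X_3\times\P^9, & \qquad\B_{13}\sim\B_5\times\P^{16}.
\end{array}
$$
By \eqref{X3}, \eqref{X5}, \eqref{X7} and the rationality of $\B_5$ \cite{CD}, all ten varieties are rational. \qed

\end{document}
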